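\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title{Homotopy on spatial graphs and constituent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fleming and Nikkuni gave sufficient conditions for a weighted sum of Sato-Levine invariants to be an edge- or vertex-homotopy invariant of spatial graphs. For some particular graphs, they deduced that an embedding can be non-splittable up to homotopy although its constituent links are link-homotopically trivial. We turn both results into necessary and sufficient conditions. We determine all invariant weights, for every graph and all linking numbers. We then show that a disconnected graph without tree components has such an embedding for edge (resp.\ vertex)-homotopy exactly when it has no minor in the Petersen family and has two distinct cycles which meet (resp.\ is non-planar). The proof includes an extension of Milnor's triviality theorem: an embedding of a planar graph is trivial up to vertex-homotopy if and only if its constituent links are link-homotopically trivial.
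\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite, possibly with loops and multiple edges, and all embeddings are piecewise linear. A {\it spatial embedding} of a graph $G$ is an embedding $f:G\to S^{3}$. A {\it cycle} is a subgraph homeomorphic to a circle, and the image under $f$ of a union of disjoint cycles is a {\it constituent link} of $f$. We call $f$ {\it trivial} if $f(G)$ lies on a $2$-sphere, and {\it split} if some $2$-sphere disjoint from $f(G)$ has parts of $f(G)$ on both sides.

Taniyama \cite{T} extended Milnor's link-homotopy \cite{M} to spatial graphs in two ways. {\it Edge-homotopy} is generated by ambient isotopies and crossing changes of an edge with itself. {\it Vertex-homotopy} also allows crossing changes between edges with a common vertex. An embedding is {\it non-splittable} up to one of these relations if it is not equivalent to a split embedding.

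Let $G$ be a disjoint union of two connected graphs. Fleming and Nikkuni \cite[Theorems 2.2 and 2.3]{FN} proved that a weighted sum of the Sato-Levine invariants of the constituent links is a homotopy invariant, provided that the relevant linking numbers vanish and the weight is a product of two suitably balanced weights. Nikkuni \cite{N} relaxed the hypothesis on linking numbers, again obtaining a sufficient condition for product weights; he also records earlier modulo two invariants due to Taniyama. The invariants of \cite{FN} detect non-splittable embeddings with link-homotopically trivial constituent links. The graphs treated there include the union of a theta graph and a circle for edge-homotopy, and the union of $K_{3,3}$ and a circle for vertex-homotopy. No such example exists for the coarser component-homotopy, by a theorem of Fleming \cite{F}; see \cite{KM} for the classification up to that relation.

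Here we determine exactly which weights give invariants (Theorem \ref{weights}) and exactly which graphs have such embeddings (Theorem \ref{graphs}). For the second question we have to control links with any number of components. We show that, for a planar graph, the constituent links decide triviality up to vertex-homotopy (Theorem \ref{planar}). This was known for planar graphs without disjoint cycles \cite{T}, and the analogous statement for spatial graph-homology and linking numbers is due to Soma, Sugai and Yasuhara \cite{SSY}. For a non-planar graph, we construct a loop in the complement which is essential up to vertex-homotopy but is invisible to every constituent link. The precise statements are given in the next section.

\section{Definitions and statements}

We orient each edge and each cycle of $G$ arbitrarily. An edge $e$ is also regarded as a $1$-cochain, so that $e(\gamma)\in\{0,\pm1\}$ for a cycle $\gamma$. The coboundary of a vertex $v$ is denoted by $\delta v$. A pair of edges $(e,e')$ is {\it admissible} for edge-homotopy if $e=e'$, and for vertex-homotopy if $e$ and $e'$ have a common vertex, the case $e=e'$ included. A statement about {\it homotopy} applies to either relation with its own admissible pairs. Linking numbers of constituent links are homotopy invariants.

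The {\it generalized Sato-Levine invariant} of an oriented link $L=K_{1}\cup K_{2}$ is
\[
\tilde\beta(L)=a_{3}(L)-\lk(L)\{a_{2}(K_{1})+a_{2}(K_{2})\},
\]
where $a_{i}$ is the $i$th coefficient of the Conway polynomial (see \cite{N}). For $\lk(L)=0$ it is the Sato-Levine invariant. Let $\Lambda$ be the set of unordered pairs of disjoint cycles of $G$, and put
\[
\beta(f)=\bigl(\tilde\beta(f(\lambda))\bigr)_{\lambda\in\Lambda}\in\Z^{\Lambda}.
\]
A {\it weight} is a map $\omega$ from $\Lambda$ to any abelian group, and we put $\beta_{\omega}(f)=\sum_{\lambda}\tilde\beta(f(\lambda))\,\omega(\lambda)$.

For an admissible pair $s=(e,e')$, let $\Lambda_{s}\subset\Lambda$ consist of the pairs $\gamma\cup\gamma'$ in which one cycle, always named $\gamma$, contains both $e$ and $e'$. For edges $c$ and $d$, possibly equal, we define vectors in $\Z^{\Lambda}$ which vanish outside $\Lambda_{s}$ by
\begin{align*}
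u_{s,d}(\gamma\cup\gamma')&=d(\gamma')\bigl\{e(\gamma)\lk(f(\gamma),f(\gamma'))-d(\gamma')\bigr\},\\
v_{s,c,d}(\gamma\cup\gamma')&=2\,c(\gamma')\,d(\gamma').
\end{align*}
Let $\Delta(f)\subset\Z^{\Lambda}$ be the subgroup generated by all of these vectors.

\begin{Theorem}\label{weights}
Let $f$ be any spatial embedding of any graph $G$. Then
\[
\{\beta(g)\mid g\text{ is homotopic to }f\}=\beta(f)+\Delta(f).
\]
In particular, $\beta_{\omega}$ is constant on the homotopy class of $f$ if and only if
\begin{equation}\label{cond}
\sum_{\lambda\in\Lambda_{s}}u_{s,d}(\lambda)\,\omega(\lambda)=0,\qquad
\sum_{\lambda\in\Lambda_{s}}v_{s,c,d}(\lambda)\,\omega(\lambda)=0
\end{equation}
for all admissible pairs $s$ and all edges $c,d$.
\end{Theorem}

Thus, once the linking numbers are given, $\beta(f)$ modulo $\Delta(f)$ carries all the homotopy information contained in the values of $\tilde\beta$. Our main result is the following. Recall that the {\it Petersen family} consists of the seven graphs obtained from $K_{6}$ by $\Delta Y$- and $Y\Delta$-exchanges.

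\begin{Theorem}\label{graphs}
Let $G$ be a disconnected graph each component of which contains a cycle. Consider the spatial embeddings of $G$ whose constituent links are all link-homotopically trivial.
\begin{enumerate}
\item One of them is non-splittable up to edge-homotopy if and only if $G$ has no minor in the Petersen family and has two distinct cycles which meet. In this case there are infinitely many such embeddings up to edge-homotopy.
\item One of them is non-splittable up to vertex-homotopy if and only if $G$ has no minor in the Petersen family and is non-planar.
\end{enumerate}
\end{Theorem}

The `only if' parts rest on the next theorem. Following \cite{M}, we call a link {\it almost trivial} if its proper sublinks are link-homotopically trivial.

\begin{Theorem}\label{planar}
Let $f$ and $g$ be spatial embeddings of a planar graph $G$, and suppose that every constituent link of $f$ is almost trivial. Then $f$ and $g$ are vertex-homotopic if and only if $f(\lambda)$ and $g(\lambda)$ are link-homotopic, as ordered oriented links, for every union $\lambda$ of disjoint cycles. If the cycles of $G$ are pairwise disjoint, then the same holds for edge-homotopy.
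\end{Theorem}

Taking $f$ to be trivial, we see that $g$ is trivial up to vertex-homotopy exactly when Milnor's link-homotopy invariants vanish on all of its constituent links. We also see that linking numbers classify, up to vertex-homotopy, the embeddings of a planar graph without three disjoint cycles. Neither planarity nor almost triviality can be omitted (Example \ref{sharp}).

Theorem \ref{weights} is proved in Section 3. Sections 4 and 5 prepare for the proof of Theorem \ref{planar} in Section 6. Section 7 treats non-planar graphs, and Theorem \ref{graphs} is proved in Section 8.

\section{Proof of Theorem \ref{weights}}

We use the following formula \cite[Lemma 2.1]{N}. Suppose that $L_{\pm}=J_{\pm}\cup K$ differ at a self crossing of the first component, and that smoothing it gives $J\cup J'\cup K$. Then
\begin{equation}\label{skein}
\tilde\beta(L_{+})-\tilde\beta(L_{-})=\lk(J,K)\lk(J',K).
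\end{equation}
Neither the sign of the crossing nor the right-hand side changes if a component is reversed.

\begin{proof}[Proof of Theorem \ref{weights}]
For an admissible pair $s=(e,e')$ and an integral $1$-cochain $x$, define $r_{s}(x)\in\Z^{\Lambda}$, vanishing outside $\Lambda_{s}$, by
\[
r_{s}(x)(\gamma\cup\gamma')=x(\gamma')\bigl\{e(\gamma)\lk(f(\gamma),f(\gamma'))-x(\gamma')\bigr\}.
\]
We have $r_{s}(d)=u_{s,d}$, and $r_{s}(x)+r_{s}(y)-r_{s}(x+y)$ takes the value $2x(\gamma')y(\gamma')$. Hence the vectors $r_{s}(x)$ generate $\Delta(f)$. They depend only on the homotopy class of $f$.

A crossing change between $e$ and $e'$ affects only the links indexed by $\Lambda_{s}$, so assume that $\Lambda_{s}\neq\emptyset$. If $e=e'$, let $J$ be the loop of $e$ cut off by the double point. Otherwise let $J$ run from the double point along $e$ to a common vertex and back along $e'$. Orient $J$ by $e$. On the cycles disjoint from $e\cup e'$, the function $\lk(J,\cdot)$ is given by a cochain $x$. For every $\gamma\cup\gamma'\in\Lambda_{s}$, the loop $J$ is one of the two components obtained by smoothing $\gamma$. So by (\ref{skein}) the vector $\beta$ changes by $\pm r_{s}(x)$.

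Conversely, start from any embedding homotopic to $f$, and push a finger of $e'$ along an arc and through $e$. Winding the arc once around an edge $d$ adds $\pm d$ to $x$, with either sign, so every $x$ occurs. A half twist of the finger reverses the sign of the crossing change and preserves $x$. Thus both $r_{s}(x)$ and $-r_{s}(x)$ are realized. This proves the first assertion, and the second follows.
\end{proof}

\begin{Remark}\label{recover}
In the setting of \cite{FN} we have $G=G_{1}\cup G_{2}$, the weight is $\omega_{1}(\gamma)\omega_{2}(\gamma')\in\Z_{m}$ on the pairs with one cycle in each $G_{i}$ and zero elsewhere, and the terms with linking numbers vanish. Let $W_{i}(s)$ be the sum of $\omega_{i}$ over the cycles containing $s$. Then (\ref{cond}) reads
\[
W_{i}(s)W_{j}(d,d)=0,\qquad 2W_{i}(s)\sum_{\gamma'}\omega_{j}(\gamma')c(\gamma')d(\gamma')=0\qquad(i\neq j).
\]
The hypothesis of \cite[Theorem 2.2]{FN} makes all $W_{i}(s)$ vanish. That of \cite[Theorem 2.3]{FN} makes them vanish for one $i$, with $m=2$. The hypothesis of \cite{N} makes the sums in (\ref{cond}) vanish for each $\gamma'$ separately. So Theorem \ref{weights} contains all three results.
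\end{Remark}

\begin{Example}
Let $\Theta_{n}$ be the graph with two vertices joined by $n$ edges. Let $G$ consist of two copies of $\Theta_{3}$, and give each of the nine elements of $\Lambda$ the weight $1\in\Z_{4}$. Since $W_{i}(e,e)=2$, the sum $\beta_{\omega}$ is an edge-homotopy invariant of embeddings with zero linking numbers. The embedding $g_{1}$ of two copies of $\Theta_{4}$ in \cite[Example 4.3]{FN} has exactly one non-trivial constituent $2$-component link, with $\lk=0$ and $a_{3}=2$. Restrict $g_{1}$ to a copy of $G$ which contains this link. The restriction has $\beta_{\omega}=2$, so it is non-splittable up to edge-homotopy. The invariants given by the three results in Remark \ref{recover} vanish on it, because a weight $\omega_{i}$ on $\Theta_{3}$ with all $W_{i}(e,e)=0$ satisfies $2\omega_{i}=0$.
\end{Example}

\section{Milnor groups}

Let $N_{e}$ be the normal closure in $\pi_{1}(S^{3}-f(G))$ of a meridian of $e$. The {\it Milnor group} $M(f)$ is the quotient by the subgroups $[N_{e},N_{e'}]$ for all admissible pairs $(e,e')$. For a link it is the group of \cite{M}. Compare \cite{F}, and also \cite{Trep}, where a quotient invariant under vertex-homotopy is announced. The two lemmas below adapt arguments of Milnor.

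We write $M^{(j)}$ for the $j$th term of the lower central series of a group $M=M^{(1)}$. Since $M(f)$ is a product of finitely many abelian normal subgroups, it is nilpotent. Its abelianization is $H^{1}(G)$, with a meridian $x_{e}$ corresponding to $e$. Hence any choice of one meridian for each edge generates $M(f)$. An iterated commutator is trivial in $M(f)$ if two of its entries are meridians of an admissible pair. If $G$ is connected, then $H_{2}(S^{3}-f(G))=0$, and Stallings' theorem \cite{S} shows that the fundamental group has the lower central quotients of a free group. In this case
\begin{equation}\label{degtwo}
M(f)^{(2)}/M(f)^{(3)}\cong{\textstyle\bigwedge^{2}}H^{1}(G)\big/\langle e\wedge e'\mid (e,e')\text{ admissible}\rangle .
\end{equation}

\begin{Lemma}\label{invariance}
Let $f$ and $g$ be homotopic embeddings of the disjoint union of a graph $H$ and a cycle $\gamma$. Then some isomorphism $M(f|_{H})\to M(g|_{H})$ carries the conjugacy class of $f(\gamma)$ to that of $g(\gamma)$.
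\end{Lemma}

\begin{proof}
Only a crossing change on $H$ needs attention. It takes place in a ball missing $\gamma$. Both fundamental groups are quotients of that of the complement of the graph and the ball. In terms of the four meridians on the boundary of the ball, the added relations are $a'=a$, $b'=aba^{-1}$ in one case, and $b'=b$, $a'=b^{-1}ab$ in the other. Once all meridians of admissible pairs are made to commute, both become $a'=a$, $b'=b$.
\end{proof}

Let $G-d$ be the result of deleting the interior of an edge $d$, and let $w$ be a loop in $S^{3}-f(G-d)$. We say that $g$ is obtained from $f$ by {\it rerouting $d$ along $w$} if $f$ and $g$ agree outside an interior subarc of $d$, and the new subarc followed by the reverse of the old one is freely homotopic to $w$.

\begin{Lemma}\label{reroute}
If $w$ is trivial in $M(f|_{G-d})$, then $g$ is homotopic to $f$ by a deformation fixed near the vertices.
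\end{Lemma}

\begin{proof}
The loop $w$ is a product of commutators $[x,x']^{\pm1}$, where $x,x'$ are suitably based meridians of an admissible pair $(e,e')$. For each factor, join a point of $d$ to $e$ and $e'$ along the basing paths. By general position this gives disjoint trees, which we thicken to balls. In each ball insert the pure $3$-braid in which $d$ follows $[x,x']^{\pm1}$. The resulting arc is homotopic to $g(d)$ in the complement of $f(G-d)$, so the two differ by self crossing changes. The pure $3$-braid group becomes abelian when the full twist of two strands is killed. Hence each inserted braid is undone by crossing changes between $e$ and $e'$.
\end{proof}

We also use the following facts \cite{M}, \cite{HL}. Let $L'$ be a link-homotopically trivial link with meridians $x_{1},\ldots,x_{j}$. The Magnus expansion $x_{i}\mapsto1+Z_{i}$ embeds $M(L')$ in the units of the ring
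\[
Q_{j}=\Z\langle Z_{1},\ldots,Z_{j}\rangle/(\text{monomials with a repeated letter}).
\]
It identifies the central subgroup $M(L')^{(j)}$ with the group of multilinear Lie polynomials of degree $j$. If $L=L'\cup K$ is almost trivial, then $K$ represents an element of this subgroup, and the corresponding polynomial $\mu(L)$ is a link-homotopy invariant.

\section{Disjoint cycles in a planar graph}

Let $\hat A(G)$ be the free associative ring on letters $X_{e}$, one for each edge, modulo the monomials which have an admissible pair in some two positions. We identify its degree one part with the $1$-cochains. Let $A(G)$ be its quotient by the ideal generated by all $\delta v$. The symmetric group $S_{k}$ acts on the degree $k$ part $A_{k}(G)$ by permuting positions. Let $C_{k}(G)$ be the group of integer-valued functions on ordered $k$-tuples of disjoint cycles; it is a free $\Z[S_{k}]$-module. We define
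\[
\ev:A_{k}(G)\to C_{k}(G),\qquad
\ev(X_{e_{1}}\cdots X_{e_{k}})(\gamma_{1},\ldots,\gamma_{k})=\prod_{i}e_{i}(\gamma_{i}).
\]
The purpose of this section is the following auxiliary lemma. For $k=2$ it is closely related to Barnett and Farber's description of the second homology of the deleted product \cite[Theorem 6.1]{BF}. The proof uses a discrete form of Chen's iterated integrals \cite{C}.

\begin{Lemma}\label{split}
In the case of vertex-homotopy, $\ev$ has an $S_{k}$-equivariant left inverse if $G$ is planar. In the case of edge-homotopy, it has one if the cycles of $G$ are pairwise disjoint.
\end{Lemma}

\begin{proof}
If the cycles are pairwise disjoint, then $G$ is planar. Moreover, for adjacent edges, either one is zero in $H^{1}(G)$ or they are equal there up to sign. So the two versions of $A(G)$ coincide. We therefore treat only vertex-homotopy, with $G\subset S^{2}$. A {\it face} is a component of $S^{2}-G$.

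\smallskip
{\bf Step 1.} For $p,q\in S^{2}-G$, take a generic path from $p$ to $q$. If it crosses $e_{1},\ldots,e_{n}$ with signs $\varepsilon_{1},\ldots,\varepsilon_{n}$, put
\[
h(p,q)=(1+\varepsilon_{1}X_{e_{1}})\cdots(1+\varepsilon_{n}X_{e_{n}})\in A(G).
\]
We have $(1+X_{e})(1-X_{e})=1$, and a small loop about a vertex $v$ gives $1\pm\delta v=1$. Since $S^{2}$ is simply connected, $h(p,q)$ does not depend on the path.

Say that two faces {\it touch} if their closures share a vertex. Let $d_{G}(p,q)$ be the distance between the faces of $p$ and $q$ in the connected graph defined by this relation. A passage between touching faces can be made close to one vertex, and then contributes a factor of degree at most one. Hence
\begin{equation}\label{degree}
\deg h(p,q)\le d_{G}(p,q).
\end{equation}

For $I\subset\{1,\ldots,k\}$, let $A(G;I)$ and $C(G;I)$ be the copies of $A_{|I|}(G)$ and $C_{|I|}(G)$ with positions labeled by $I$. Juxtaposition makes $\bigoplus_{I}A(G;I)$ a commutative ring, where a product is zero if the label sets overlap. For a word $w$ in $1,\ldots,k$ with distinct letters, let $h(p,q;w)$ be the degree $|w|$ part of $h(p,q)$, with its positions labeled in order by the letters of $w$. For other words put $h(p,q;w)=0$.

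\smallskip
{\bf Step 2.} Let $P\subset S^{2}-G$ be finite and non-empty. Let $B_{P}$ be the commutative ring with generators $[p,q;w]$, for $p,q\in P$ and words $w$, and relations $[p,q;\emptyset]=1$ and
\begin{align}
[p,q;w]\,[p,q;w']&=\sum_{w''}\,[p,q;w''],\label{shuffle}\\
[p,r;w]&=\sum_{w=w'w''}[p,q;w']\,[q,r;w''].\label{compose}
\end{align}
The first sum runs over the shuffles of $w$ and $w'$, with multiplicity. These relations say that the series $g(p,q)=\sum_{w}[p,q;w]\,w$ are group-like and satisfy $g(p,r)=g(p,q)g(q,r)$. Group-like series form a group, in which inversion reverses each word $w$ and multiplies it by $(-1)^{|w|}$; see \cite{R}. Thus, for any $o\in P$, the group-like series $g(p,o)$ with $p\neq o$ can be chosen freely and determine the others. So $B_{P}$ is a tensor product of shuffle algebras, with $\Z$-basis
\begin{equation}\label{basis}
\prod_{p\in P-o}[p,o;w_{p}].
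\end{equation}

Let $J$ be the ideal generated by the $[p,q;w]$ with $|w|>d_{G}(p,q)$. We write $B_{P}(I)$ and $J(I)$ for the homogeneous parts in which each letter of $I$ occurs once and no other letter occurs, and put $\bar B_{P}(G;I)=B_{P}(I)/J(I)$. The elements $h(p,q;w)$ satisfy (\ref{compose}). They also satisfy (\ref{shuffle}), since a term which uses one crossing twice is zero. By (\ref{degree}) we obtain a map $\eta:\bar B_{P}(G;I)\to A(G;I)$.

\smallskip
{\bf Claim.} The map $\epsilon=\ev\circ\eta$ has a left inverse which commutes with the permutations of $I$.

\smallskip
If $P$ meets every face, then each $X_{e}$ is the linear part of some $h(p,q)$ with $p,q\in P$, so $\eta$ is onto. Thus the Claim implies the lemma. We prove it for all $G\subset S^{2}$ by induction on $|I|+|P|$. It is clear if $I=\emptyset$ or $|P|=1$. Otherwise choose $z\in P$ and consider the natural map
\[
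\iota:\bar B_{P-z}(G;I)\to\bar B_{P}(G;I).
\]
By induction $\epsilon\iota$ has an equivariant left inverse $\ell_{1}$. If another point $q\in P$ lies in the face $\Phi$ of $z$, then $g(z,q)\equiv1$ modulo $J$, so $\iota$ is onto and $\iota\ell_{1}$ is a left inverse of $\epsilon$. We may therefore assume that $P\cap\Phi=\{z\}$.

\smallskip
{\bf Step 3.} Obtain $G'$ from $G$ by deleting the vertices in the closure of $\Phi$ and their incident edges. Everything deleted lies in the face $\Phi'$ of $G'$ containing $z$. The faces of $G$ inside $\Phi'$ are $\Phi$ and those touching $\Phi$, and the other faces are unchanged. Thus the touching graph of $G'$ results from that of $G$ by identifying $\Phi$ with all of its neighbors. For $p,q\in P-z$ this gives
\begin{equation}\label{dist}
\begin{split}
d_{G'}(z,q)&=d_{G}(z,q)-1,\\
d_{G'}(p,q)&=\min\{d_{G}(p,q),\ d_{G'}(p,z)+d_{G'}(z,q)\}.
\end{split}
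\end{equation}
Let $J'\subset B_{P}$ be the ideal belonging to $G'$. By (\ref{compose}), (\ref{dist}) and the inversion formula, it is generated by the following elements, where $p,q\in P-z$:
\[
\text{(i) }[p,q;w]\text{ with }|w|>d_{G}(p,q),\qquad
\text{(ii) }[z,q;w]\text{ with }|w|\ge d_{G}(z,q).
\]
The ideal $J$ is generated by (i) and by (ii) with strict inequality.

Deleting an initial letter $i$ from a word, and sending all other words to zero, is a derivation of the shuffle algebra. Choose $o\neq z$ and apply it to the factor $p=z$ in (\ref{basis}). This gives a derivation $\partial_{i}$ of $B_{P}$. By (\ref{compose}), for $p,q\neq z$ we have
\[
\partial_{i}[p,q;w]=0,\qquad\partial_{i}[z,q;iw]=[z,q;w],
\]
and $\partial_{i}[z,q;w]=0$ if $w$ does not begin with $i$. In particular $\partial_{i}$ is independent of $o$. The basis (\ref{basis}) shows that
\[
\partial=(\partial_{i})_{i\in I}:B_{P}(I)\to\bigoplus_{i\in I}B_{P}(I-i)
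\]
is onto, with kernel $B_{P-z}(I)$.

We assert that $\partial J(I)=\bigoplus_{i}J'(I-i)$. The inclusion $\subset$ follows from the Leibniz rule. Conversely, consider an element $br$ in the $i$th summand, where $r$ is a generator of $J'$. If $r$ is of type (i), choose $\tilde b$ such that $\partial\tilde b$ is $b$ in the $i$th summand and zero elsewhere. Then $\tilde br\in J$ is a preimage. If $r=[z,q;w]$ is of type (ii), expand $br$ in the basis (\ref{basis}) with $o=q$. Every term has $|w_{z}|\ge d_{G}(z,q)$, so prefixing $i$ to $w_{z}$ gives a preimage in $J$. This proves the assertion, and we obtain an exact sequence
\begin{equation}\label{exact}
\bar B_{P-z}(G;I)\xrightarrow{\ \iota\ }\bar B_{P}(G;I)\xrightarrow{\ \partial\ }\bigoplus_{i\in I}\bar B_{P}(G';I-i)\longrightarrow0.
\end{equation}

\smallskip
{\bf Step 4.} Let $c_{\Phi}$ be the boundary $1$-cycle of $\Phi$, oriented so that a path leaving $\Phi$ crosses it positively. Define $\alpha_{i}:A(G;I)\to A(G';I-i)$ by evaluating position $i$ on $c_{\Phi}$ and restricting the other positions to $G'$. This is well defined, since an edge adjacent to an edge of $c_{\Phi}$ does not belong to $G'$. We check on the basis (\ref{basis}), with $o\neq z$, that
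\begin{equation}\label{residue}
\alpha_{i}\eta=\eta\,\partial_{i}.
\end{equation}
The factors without the letter $i$ are simply restricted to $G'$. In the factor $h(p,o;w'iw'')$, the letter $i$ contributes only at a crossing where the path leaves or enters $\Phi$. Such a crossing lies in $\Phi'$. So it contributes $\pm h(p,z;w')h(z,o;w'')$, computed in $G'$, with the plus sign when the path leaves $\Phi$. The signs add up to $0$ if $p\neq z$ and to $1$ if $p=z$. Since $h(z,z;w')=0$ for $w'\neq\emptyset$, we obtain (\ref{residue}).

Now $c_{\Phi}$ is an integral combination of cycles disjoint from $G'$. Substituting this combination in position $i$ defines a map $C(G;I)\to C(G';I-i)$, which by (\ref{residue}) carries $\epsilon(b)$ to $\epsilon(\partial_{i}b)$. The induction hypothesis for $G'$ therefore gives an equivariant map $\ell_{2}$ with $\partial=\ell_{2}\epsilon$. It also shows that the last module in (\ref{exact}) is induced from a direct summand of a free module. That module is thus projective, and $\partial$ has an equivariant section $\varsigma$. For every $b$, the element $b-\varsigma\partial b$ lies in the image of $\iota$, and hence
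\[
b=\varsigma\ell_{2}\epsilon(b)+\iota\ell_{1}\bigl(\epsilon(b)-\epsilon\varsigma\ell_{2}\epsilon(b)\bigr).
\]
This recovers $b$ equivariantly from $\epsilon(b)$, and proves the Claim.
\end{proof}

\section{Proof of Theorem \ref{planar}}

For $k\ge2$, let $\cT_{k}$ be the abelian group generated by vertex-oriented unitrivalent trees with leaves labeled bijectively by $1,\ldots,k$, modulo the antisymmetry and Jacobi relations. Choosing any one label as a root identifies $\cT_{k}$ with the multilinear Lie polynomials in the other labels. Let $E$ be the set of edges of $G$. Define $\cT_{k}(E)$ in the same way, with $k$ distinct labels from $E$. Labels are extended linearly, and a tree with a repeated label is read as zero. The kernel $\cK_{k}$ of the natural surjection $\cT_{k}(E)\to A_{k}(G)\otimes_{S_{k}}\cT_{k}$ is generated by
\begin{enumerate}
\item[(a)] the trees in which two labels form an admissible pair, and
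\item[(b)] the trees with one label $\delta v$ and the other labels in $E$.
\end{enumerate}

Let $\lambda=(\gamma_{1},\ldots,\gamma_{k})$ be a tuple of disjoint cycles. If a tree $T$ has exactly one label $e_{i}$ on each $\gamma_{i}$, define $\langle T,\lambda\rangle\in\cT_{k}$ by replacing $e_{i}$ with $i$ and multiplying by $\prod_{i}e_{i}(\gamma_{i})$. Otherwise put $\langle T,\lambda\rangle=0$. These are the components of $\ev\otimes{\rm id}$, which is injective under the hypothesis of Lemma \ref{split}. Under that hypothesis, for $T\in\cT_{k}(E)$,
\begin{equation}\label{detect}
\langle T,\lambda\rangle=0\text{ for all }\lambda\quad\Longrightarrow\quad T\in\cK_{k}.
\end{equation}

Let $\cH$ be the group of link-homotopy classes of string links with strands indexed by $E$. For $d\in E$ and an element $w$ of the free group $F$ on the $x_{e}$ with $e\neq d$, let $b(d,w)$ be the pure braid in which the strand $d$ follows $w$ and the other strands are straight. We use the classification of string links by Milnor invariants \cite{HL} in the following standard form (see \cite{HM} for the notation by trees). There are subgroups
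\[
\cH=\cH_{2}\supset\cH_{3}\supset\cdots,\qquad\cH_{k}=1\text{ for }k>|E|,
\]
and homomorphisms $\mu_{k}:\cH_{k}\to\cT_{k}(E)$ with kernel $\cH_{k+1}$. If $w\in F^{(k-1)}$, then $b(d,w)\in\cH_{k}$, and $\mu_{k}(b(d,w))$ is the degree $k-1$ Lie polynomial of $w$ with a root labeled $d$ attached.

Fix an embedding $f$ of $G$, and a ball which meets $f(G)$ in a trivial string link consisting of one interior arc of each edge. Let $f_{\sigma}$ be the result of inserting a string link $\sigma$ in this ball. Then $f_{\sigma b(d,w)}$ is obtained from $f_{\sigma}$ by rerouting $d$ along $w$, where the $x_{e}$ are the meridians at the top of $\sigma$.

\begin{Lemma}\label{onto}
Every embedding $g$ of $G$ is homotopic to some $f_{\sigma}$.
\end{Lemma}

\begin{proof}
After an isotopy, $g$ agrees with $f$ near the vertices. Suppose that it also agrees with some $f_{\sigma}$ on a subgraph $H$ containing all the vertices, and let $d$ be a further edge. The meridians $x_{e}$ of $H$ generate $M(g|_{H})$. So for a suitable word $w$ in them, the arcs $g(d)$ and $f_{\sigma b(d,w)}(d)$ differ by a loop which is trivial in $M(g|_{H})$. By Lemma \ref{reroute}, a homotopy fixed near the vertices makes the two embeddings agree on $H\cup d$. It extends to $G$, since its crossing changes can be made in balls missing the other edges. We conclude by induction on the number of edges of $H$.
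\end{proof}

\begin{Lemma}\label{relations}
For $\sigma\in\cH$ and $T\in\cK_{k}$, there is $b\in\cH_{k}$ such that $\mu_{k}(b)=T$ and $f_{\sigma b}$ is homotopic to $f_{\sigma}$.
\end{Lemma}

\begin{proof}
As $\sigma$ is arbitrary, we may assume that $\pm T$ is a generator of type (a) or (b). For type (a) with $k=2$, we take for $b$ a clasp of the two edges. In all other cases there is a leaf other than the distinguished ones. Let $d$ be its label, take it as the root, and let $w$ be the iterated commutator described by the rooted tree.

For type (a), $w$ is trivial in $M=M(f_{\sigma}|_{G-d})$. For type (b), we must specify the entry of $w$ at the leaf $\delta v=\sum n_{e}e$. The word $y=\prod_{e\neq d}x_{e}^{n_{e}}$ is zero in the abelianization of $M$. Since $F\to M$ is onto, $y$ equals some $c\in F^{(2)}$ in $M$. We use $yc^{-1}$ as the entry. Then $w$ has the required Lie polynomial and is again trivial in $M$. In both cases $b=b(d,w^{\pm1})$ works by Lemma \ref{reroute}.
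\end{proof}

\begin{Lemma}\label{evaluate}
Let $\sigma\in\cH_{k}$, and let $\lambda=(\gamma_{1},\ldots,\gamma_{k})$ be disjoint cycles. If $f(\lambda)$ is almost trivial and link-homotopic to $f_{\sigma}(\lambda)$, then $\langle\mu_{k}(\sigma),\lambda\rangle=0$.
\end{Lemma}

\begin{proof}
We can write $\sigma$ as a product of braids $b(d,w^{\pm1})$, where each $w$ is an iterated commutator of at least $k-1$ distinct generators. The signed trees of the factors with exactly $k$ labels add up to $\mu_{k}(\sigma)$. We are free to choose their roots, and we choose $d\subset\gamma_{k}$ whenever possible.

Consider the effect of one factor on the link. If $d$ is not in $\lambda$, there is none. Otherwise the component containing $d$ is rerouted along $w^{\pm1}$. Unless the factor has exactly one label on each $\gamma_{i}$ and no further label, $w$ is trivial in the Milnor group of the other components: either one entry is trivial, or two entries are meridians of the same component. Such factors can be omitted, by Lemma \ref{reroute} applied to the link with each component regarded as one edge.

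The remaining factors fix $L'=f(\gamma_{1}\cup\cdots\cup\gamma_{k-1})$. A factor with tree $T$ multiplies the class of $\gamma_{k}$ in $M(L')$ by a commutator of length $k-1$. This commutator is central and depends only on the homology classes of its entries, so it corresponds to $\langle T,\lambda\rangle$ rooted at $k$. Hence $\mu(f_{\sigma}(\lambda))=\mu(f(\lambda))+\langle\mu_{k}(\sigma),\lambda\rangle$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
A homotopy restricts to a link-homotopy of each constituent link. Conversely, assume that corresponding links are link-homotopic. By Lemma \ref{onto}, $g$ is homotopic to $f_{\sigma}$ with $\sigma\in\cH_{2}$. Suppose that this holds with $\sigma\in\cH_{k}$. By Lemma \ref{evaluate} and (\ref{detect}) we have $\mu_{k}(\sigma)\in\cK_{k}$. Lemma \ref{relations} with $T=-\mu_{k}(\sigma)$ then replaces $\sigma$ by an element of $\cH_{k+1}$. After finitely many steps $\sigma=1$.
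\end{proof}

\begin{Example}\label{sharp}
(1) Embed the handcuff graph $H$ so that its loops $e_{1},e_{2}$ form a Hopf link (compare \cite[Section 6]{FN}). Add a split unknot to obtain $f$, or a small meridian of the connecting edge to obtain $g$. Corresponding constituent links are ambient isotopic. But by the relation at a vertex, that meridian represents $\pm e_{1}\wedge e_{2}$, which generates the infinite cyclic group (\ref{degtwo}) for $H$. By Lemma \ref{invariance}, $f$ and $g$ are not vertex-homotopic. So almost triviality is needed in Theorem \ref{planar}.

(2) Let $f$ be an embedding of a non-planar graph with link-homotopically trivial constituent links. Its mirror image has the same property. The two are not vertex-homotopic, because the Simon invariant of a Kuratowski subgraph is an odd integer which is preserved by vertex-homotopy and negated by reflection \cite{T}.
\end{Example}

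\section{A modulo two obstruction}

This section concerns vertex-homotopy only.

\begin{Proposition}\label{loop}
Let $f$ be an embedding of a graph $G$ whose constituent links are link-homotopically trivial, and let $K\subset G$ be a subdivision of $K_{5}$ or $K_{3,3}$. Then some loop $\zeta$ in $S^{3}-f(G)$ is non-trivial in $M(f|_{K})$, but trivial in $M(L)$ for every constituent link $L$ of $f$.
\end{Proposition}

We shall find $\zeta$ as an element which follows from the relations at the vertices after an extension of the coefficients. The method is that of Lang's theorem \cite{L}. Let $\bar{\mathbb F}_{2}$ be an algebraic closure of the field $\Z_{2}$ with two elements.

\begin{Lemma}\label{ring}
There is a subring $R\subset{\mathbb Q}[t]$ containing $t$ with the following properties.
\begin{enumerate}
\item The shift $\tau:p(t)\mapsto p(t+1)$ preserves $R$, and $\tau-1:R\to R$ is onto with kernel $\Z$.
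\item There is a ring homomorphism $\nu:R\to\bar{\mathbb F}_{2}$ with $\nu(t^{2}-t)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W$ be the ring of Witt vectors of $\bar{\mathbb F}_{2}$. It is a complete discrete valuation ring of characteristic zero with $W/2W=\bar{\mathbb F}_{2}$, and it has an automorphism ${\rm Fr}$ lifting $a\mapsto a^{2}$. By successive approximation, ${\rm Fr}-1$ is onto, and its kernel is the ring $\hat\Z_{2}$ of $2$-adic integers. Choose $\xi\in W$ with ${\rm Fr}(\xi)=\xi+1$, and put
\[
R=\{p\in{\mathbb Q}[t]\mid p(\Z)\subset\Z[1/2],\ p(\xi)\in W\},\qquad \nu(p)=p(\xi)\bmod2.
\]
Then (2) holds. Since $(\tau p)(\xi)={\rm Fr}(p(\xi))$, the shift preserves $R$. Its fixed elements are the constants in $\Z[1/2]\cap\hat\Z_{2}=\Z$.

Given $p\in R$, take $P\in{\mathbb Q}[t]$ with $\tau P-P=p$ and $P(0)=0$. Then $P(\Z)\subset\Z[1/2]$. Take also $a\in W$ with ${\rm Fr}(a)-a=p(\xi)$. The element $P(\xi)-a$ is fixed by ${\rm Fr}$, so it lies in $\hat\Z_{2}[1/2]=\Z[1/2]+\hat\Z_{2}$. Subtracting a suitable constant in $\Z[1/2]$ from $P$ gives a preimage of $p$ in $R$.
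\end{proof}

Fix a finite ordered set of letters with a reflexive symmetric relation. Let $Q$ be the free associative ring on these letters, modulo the monomials which have a related pair in some two positions. The rings $\hat A(G)$ and $Q_{j}$ are of this kind. A {\it Lie monomial} is an iterated bracket of letters. Let $\cG_{j}(Q)$ be the group of units of $Q\otimes R$ generated by the elements $1+rU$, where $r\in R$ and $U$ is a Lie monomial of degree at least $j$. The shift $\tau$ acts on the coefficients.

\begin{Lemma}\label{lang}
\begin{enumerate}
\item An element of $\cG_{1}(Q)$ fixed by $\tau$ lies in the group generated by the elements $1+X$, where $X$ is a letter.
\item Let $s=\prod_{X}(1+X)$, the product over all letters in order. Then there is $y\in\prod_{X}(1+tX)\cdot\cG_{2}(Q)$ with $\tau(y)=ys$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since monomials with a repeated letter vanish, we have
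\[
[1+rU,1+r'U']=1+rr'[U,U'].
\]
Also $(1+rU)(1+r'U')=1+rU+r'U'$ if $U$ and $U'$ share a letter. Thus the $\cG_{j}=\cG_{j}(Q)$ form a finite central series. For each set of distinct, pairwise unrelated letters, take the left-normed brackets of these letters which begin with the least one. These brackets $U_{1},U_{2},\ldots$ span all Lie monomials over $\Z$. They are independent over $R$, as one sees from the words beginning with the least letter. So taking the degree $j$ part identifies $\cG_{j}/\cG_{j+1}$ with the free $R$-module on the $U_{i}$ of degree $j$. If the $U_{i}$ are ordered by degree, each element of $\cG_{1}$ is uniquely a product $\prod_{i}(1+r_{i}U_{i})$. For a fixed element of $\tau$, all $r_{i}$ are integers. Since $1+U_{i}$ is an iterated commutator of elements $1+X$, this proves (1).

For (2), start with $y=\prod_{X}(1+tX)$, which solves the equation modulo $\cG_{2}$. Suppose that $\tau(y)=ysu$ with $u\in\cG_{j}$. By Lemma \ref{ring} there is $c\in\cG_{j}$ with $\tau(c)c^{-1}\equiv u^{-1}$ modulo $\cG_{j+1}$. Then $yc$ solves the equation modulo $\cG_{j+1}$. We finish by induction.
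\end{proof}

\begin{proof}[Proof of Proposition \ref{loop}]
Join a point outside $f(G)$ to all the vertices by arcs which are otherwise disjoint from each other and from $f(G)$. The exterior of the resulting tree is a ball, and it meets $f(G)$ in one arc of each edge. Let $\pi$ be the fundamental group of the complement of these arcs in the ball, and choose meridians $x_{e}\in\pi$. By Stallings' theorem \cite{S}, the map from the free group on the $x_{e}$ to $\pi$ induces isomorphisms on all lower central quotients. So $x_{e}\mapsto1+X_{e}$ defines a homomorphism $m$ from $\pi$ to the units of $\hat A(G)$.

On the boundary sphere take, for each vertex $v$, a loop $r_{v}$ which encloses the endpoints near $v$. It is null-homotopic in $S^{3}-f(G)$. We can order the vertices and base these loops so that $\prod_{v}r_{v}=1$ in $\pi$. Each $r_{v}$ is a product of conjugates of elements $x_{e}^{\pm1}$ with $e$ incident to $v$. Conjugation by $1\pm X$ sends a Lie monomial $U$ to $U\pm[X,U]$. It follows that
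\[
m(r_{v})=1+\rho_{v},
\]
where $\rho_{v}$ is an integral combination of Lie monomials, each containing an edge incident to $v$. With a suitable orientation of the sphere, the linear part of $\rho_{v}$ is $\delta v$.

Let $Q$ be the ring on letters $Y_{v}$ in which only the monomials with a repeated letter are killed. Then $Y_{v}\mapsto\rho_{v}$ defines a ring homomorphism $\rho:Q\to\hat A(G)$. It maps $\cG_{1}(Q)$ into $\cG_{1}(\hat A(G))$, because the image of a Lie monomial containing $Y_{v}$ is a combination of Lie monomials with zero pairwise products. Take $s$ and $y$ as in Lemma \ref{lang} (2). Since $\rho(s)=m(\prod_{v}r_{v})=1$, the element $\rho(y)$ is fixed by $\tau$. By Lemma \ref{lang} (1), there is $\zeta\in\pi$ with
\[
m(\zeta)=\rho(y).
\]

Let $L$ be a constituent link with $j$ components. Let $\psi$ be the composite of $\pi\to M(L)$ and the Magnus expansion into $Q_{j}$. The element $\psi(x_{e})-1$ is zero if $e$ is not in $L$, and lies in the ideal of $Z_{i}$ if $e$ is in the $i$th component. Hence $X_{e}\mapsto\psi(x_{e})-1$ defines a ring homomorphism $\theta:\hat A(G)\to Q_{j}$. We have $\theta m=\psi$, since the $x_{e}$ generate every nilpotent quotient of $\pi$. Therefore $\theta(\rho_{v})=0$ for all $v$, and $\psi(\zeta)=\theta\rho(y)=1$ in $Q_{j}\otimes R$. As $Q_{j}$ is free over $\Z$, it embeds in $Q_{j}\otimes R$. So $\zeta$ is trivial in $M(L)$.

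It remains to examine $\zeta$ in $M(f|_{K})$. The linear part of $m(\zeta)$ is $t\sum_{v}\delta v=0$, so $\zeta\in\pi^{(2)}$. Put $q=\sum_{v<w}\delta v\,\delta w$. The equation $\rho(s)=1$ shows that the quadratic parts of the $\rho_{v}$ add up to $-q$. In particular $q$ is an integral Lie polynomial, and the quadratic part of $m(\zeta)$ is
\begin{equation}\label{quadratic}
(t^{2}-t)\,q+\sum_{v<w}t_{vw}[\delta v,\delta w]\qquad\text{for some }t_{vw}\in R.
\end{equation}

Call the subdivided edges of $K_{5}$ or $K_{3,3}$ the {\it branches} of $K$. Define a $\Z_{2}$-valued linear function $\kappa$ on the quadratic Lie polynomials of $\hat A(G)$ by putting $\kappa([X_{e},X_{e'}])=1$ if $e$ and $e'$ lie on disjoint branches, and $0$ otherwise. The branches disjoint from a given one form a cycle, so $\kappa([\delta v,X_{e}])=0$ for all $v$ and $e$. By (\ref{degtwo}), the same rule therefore defines a homomorphism $M(f|_{K})^{(2)}\to\Z_{2}$. Its value on $\zeta$ is the value of $\kappa$ on the quadratic part of $m(\zeta)$. Extending $\kappa$ by means of $\nu$, we see from (\ref{quadratic}) that this value is $\nu(t^{2}-t)\kappa(q)=\kappa(q)$.

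Place the vertices generically on a circle in their given order, and draw the edges of $K$ as chords. For disjoint edges $e,e'$ of $K$, the coefficient of $X_{e}X_{e'}$ in $q$ is congruent modulo two to the number of pairs $v<w$ with $v\in e$ and $w\in e'$. This number is odd exactly when the two chords cross. So $\kappa(q)$ is the parity of the number of crossings between disjoint branches. By van Kampen's theorem \cite{vK}, that number is odd in every generic drawing of $K_{5}$ or $K_{3,3}$. Hence $\zeta$ is non-trivial in $M(f|_{K})$.
\end{proof}

\section{Proof of Theorem \ref{graphs}}

We use the theorem of Robertson, Seymour and Thomas \cite{RST}. If a graph has a minor in the Petersen family, then each of its embeddings contains a link with non-zero linking number. Otherwise it has an embedding in which every cycle bounds a disk with interior disjoint from the graph. All constituent links of such an embedding are trivial.

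\begin{proof}[Proof of Theorem \ref{graphs}]
Suppose that $g$ is an embedding with link-homotopically trivial constituent links. Then $G$ has no minor in the Petersen family. If $G$ is planar, let $f$ embed its components in disjoint disks of a $2$-sphere. By Theorem \ref{planar}, $g$ is vertex-homotopic to the split embedding $f$. If no two distinct cycles meet, then $G$ is planar and $g$ is even edge-homotopic to $f$. This proves both `only if' parts.

Conversely, let $G_{1},\ldots,G_{r}$ be the components of $G$. Embed them in disjoint balls, with all constituent links trivial. For each $i\ge2$ choose a cycle $\gamma_{i}\subset G_{i}$ and an edge $d_{i}$ of $\gamma_{i}$. We shall choose a subgraph $H\subset G_{1}$ and reroute $d_{2},\ldots,d_{r}$ in turn. At each stage, the loop $\zeta_{i}$ used for $d_{i}$ will be trivial in the Milnor group of every constituent link of $G-d_{i}$, but non-trivial in that of $H$.

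Granting this, Lemma \ref{reroute} shows that the constituent links stay link-homotopically trivial. In the final embedding, $\gamma_{i}$ represents a conjugate of $\zeta_{i}^{\pm1}$ in the Milnor group of $H$. A splitting sphere for a homotopic embedding would separate $G_{1}$ from some $G_{i}$, and so would make $\gamma_{i}$ null-homotopic in the complement of $H$. This contradicts Lemma \ref{invariance}.

(1) The union of two distinct cycles which meet contains a subgraph $H$ homeomorphic to $\Theta_{3}$ or to a bouquet of two circles. We number the components so that $H\subset G_{1}$. There are adjacent edges $e_{1},e_{2}$ of $H$ which form a basis of $H^{1}(H)$. For a positive integer $n$, take $\zeta_{i}=[x_{e_{1}},x_{e_{2}}]^{n}$. A constituent link either misses one of $e_{1},e_{2}$ or has both on one component, so $\zeta_{i}$ is trivial in its Milnor group. For $H$ the group (\ref{degtwo}) is infinite cyclic, and $\zeta_{i}$ is $n$ times a generator. This gives the required embedding. By Lemma \ref{invariance}, different values of $n$ give different edge-homotopy classes.

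(2) By Kuratowski's theorem, we may assume that $G_{1}$ contains a subdivision $H$ of $K_{5}$ or $K_{3,3}$. Proposition \ref{loop}, applied to the current embedding of $G-d_{i}$, provides $\zeta_{i}$.
\end{proof}

\begin{Remark}
The obstruction used in (2) takes values in $\Z_{2}$. Unlike (1), the argument does not show that every such graph has infinitely many examples.
\end{Remark}

\end{document}
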